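\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
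\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}

\title[Singular powers within a palette]{Singular convolution powers within a Fourier--Stieltjes palette}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an infinite compact abelian group, and let $K$ consist of $0$
and a sequence $a_1>a_2>\cdots$ decreasing to $0$. Ohrysko proved that $K$
contains the Fourier--Stieltjes range of a nonzero purely singular Rajchman
measure. We extend this theorem to convolution powers. If $K$ contains
$\{c,2c,\ldots,kc\}$ for arbitrarily small $c>0$, which is automatic for
$k=1$, then there is such a measure, of norm arbitrarily close to $a_1$,
whose first $k$ powers are purely singular and whose next power is
absolutely continuous. When the progressions are far apart, the
$(k+1)$st power of every strongly continuous measure with these values is
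absolutely continuous. This solves the higher-convolution problem of
Ohrysko and Wojciechowski, for every power and on every group. It also
follows that a sequence may decay arbitrarily fast and fail to be a
Wiener--Pitt set. If $\wh G$ has infinitely many elements of prime order,
the measure can be chosen positive, of norm $a_1$, and with range exactly $K$.
\end{abstract}

\maketitle

\section{Setting, background, and statement of results}

\subsection{Palettes and their order}

In this paper $G$ is an infinite compact Hausdorff abelian group with Haar
probability measure $m_G$ and dual group $\Gamma$, written additively. We
put $\wh\mu(\gamma)=\int\overline\gamma\,d\mu$ and regard $L^1(G)$ as an
ideal of the convolution algebra $M(G)$. A measure is \emph{purely
singular}, written $\mu\perp m_G$, if $|\mu|$ is carried by a Haar-null
set. It is \emph{Rajchman}, written $\mu\in M_0(G)$, if
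$\wh\mu\in c_0(\Gamma)$. It is \emph{strongly continuous} if $|\mu|$
vanishes on all cosets of closed subgroups of infinite index. On $\T$ this
means that $\mu$ has no atoms, and on any $G$ it holds for Rajchman
measures \cite[Lemma~2.8]{O}. A measure has a \emph{natural spectrum} if
its spectrum in $M(G)$ is the closure of $\wh\mu(\Gamma)$. A compact set
$K\subset\C$ is a \emph{Wiener--Pitt set} for $G$ if
$\wh\mu(\Gamma)\subset K$ implies that $\mu$ has a natural spectrum.

Following \cite{O}, we call
\[
 K=\{0,a_1,a_2,\ldots\},\qquad a_1>a_2>\cdots>0,\qquad a_n\to0,
\]
a \emph{positive null palette}.

\begin{definition}
The \emph{order} $\ord K$ is the supremum of the integers $k$ such that
$\{c,2c,\ldots,kc\}\subset K$ for arbitrarily small $c>0$.
\end{definition}

Every palette satisfies $1\le\ord K\le\infty$.

\subsection{Earlier work}

If the range is unrestricted, Riesz products give measures with any
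prescribed number of singular powers \cite[Chapter~V, \S7]{Zygmund}, and
measures with non-natural spectrum \cite{Graham}. Their transforms take
all finite products of the parameters as values, so they are not suited to
palettes with long gaps.

Long gaps in fact force regularity. Ohrysko and Wojciechowski
\cite[Theorems~12--14]{OW} showed on the circle that widely separated
clusters of boundedly many values force a fixed convolution power into
$L^1$. Ohrysko, Sanders and Wojciechowski \cite[Theorems~2 and~12]{OSW}
proved on every $G$ that, if $a_{n+1}$ is small enough in terms of $a_n$,
then $\mu*\mu\in L^1(G)$ for every strongly continuous $\mu$ with
$\norm\mu\le1$ and range in $K$. For Boolean groups they have recently
shown that such palettes are Wiener--Pitt sets \cite{OSW2}.

In the opposite direction, the main theorem of Ohrysko
\cite[Theorem~1.1]{O} provides, for all $G$, $K$ and $\eps>0$, a real even
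purely singular measure with range in $K$, mass $a_1$, norm at most
$a_1+\eps$, and transform in $\bigcap_{r>2}\ell^r$. The square of that
measure is always absolutely continuous. The higher-convolution problem of
\cite[Section~7, item~3]{OW}, as formulated and left open in
\cite[Section~4.6]{O}, is to find a set of values which forces a prescribed
power into $L^1$ and yet admits a measure all of whose lower powers are
singular. What was missing is the construction of the measure.

\subsection{The theorem on singular powers}

For $k\ge1$ put $r_k=5k6^k+2$.

\begin{theorem}\label{thm:main}
Let $K$ be a positive null palette, let $1\le k\le\ord K$, where
$k=\infty$ is allowed, and let $\eps>0$. On every $G$ there is a real even
measure $\mu\in M_0(G)$ such that
\begin{gather*}
 \wh\mu(0)=a_1,\qquad \wh\mu(\Gamma)\subset K,\qquad
 \norm\mu\le a_1+\eps,\\
 \mu^{*l}\perp m_G\quad\text{for every integer }l\text{ with }1\le l\le k.
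\end{gather*}
If $k<\infty$, then $\mu^{*(k+1)}\in L^1(G)$, the spectrum of $\mu$ is
natural, and $\wh\mu\in\ell^r(\Gamma)$ for $r>r_k$. If $k=\infty$, the
spectrum of $\mu$ is not natural.
\end{theorem}

The case $k=1$ is due to Ohrysko, with the better and optimal exponent $2$
in place of $r_1$. The new cases are $2\le k\le\infty$. We have not tried
to minimize $r_k$.

\subsection{Exact and positive realization}

By \cite[Theorem~1.4(c)]{O}, every palette is the exact range of a purely
singular Rajchman measure if and only if the torsion subgroup
$\Tor\Gamma$ is infinite. We strengthen the affirmative half of this
classification, and remove the loss $\eps$ on a large class of groups.

\begin{theorem}\label{thm:exact}
Let $K$, $k$ and $\eps$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Tor\Gamma$ is infinite, there is a measure with
$\wh\mu(\Gamma)=K$ which has all the properties in
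Theorem~\ref{thm:main}, except possibly the $\ell^r$ condition.
\item If $\Gamma$ has infinitely many elements of prime order, the measure
in \textup{(a)} can be chosen positive, so that $\norm\mu=a_1$.
\item If $\Gamma$ has infinitely many elements of one prime order $p$, the
measure in Theorem~\ref{thm:main} can be chosen positive, with $r_k$
replaced by $1+k2^{k-1}$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) are new already for $k=1$, where the palette is
arbitrary. Part (c) then gives all of \cite[Theorem~1.1]{O} with $\eps=0$.
Part (b) answers \cite[Section~4.7, question~(2)]{O} for the groups to
which it applies, among them all infinite products of nontrivial finite
abelian groups. It does not cover the $p$-adic integers.

\subsection{Consequences for questions in the literature}

The next theorem solves the higher-convolution problem. It also shows that
the bound $k\le\ord K$ in Theorem~\ref{thm:main} cannot be raised in general.

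\begin{theorem}\label{thm:forcing}
Let $k\ge1$ be an integer. Choose positive numbers $b_1\le1,b_2,b_3,\ldots$
successively, each sufficiently small in terms of $k$ and its predecessors,
and put
\[
 K_k=\{0\}\cup\{ib_n:1\le i\le k,\ n\ge1\}.
\]
\begin{enumerate}[label=\textup{(\alph*)}]
\item On every $G$, every strongly continuous $\mu$ with
$\wh\mu(\Gamma)\subset K_k$ satisfies $\mu^{*(k+1)}\in L^1(G)$, whatever
its norm.
\item On every $G$ there is a nonzero measure of this kind for which
$\mu,\mu^{*2},\ldots,\mu^{*k}$ are purely singular.
\item There is an open set $U\subset\C$ containing $K_k\setminus\{0\}$ such
that, for connected $G$, part \textup{(a)} holds with $U\cup\{0\}$ in place
of $K_k$.
\end{enumerate}
\end{theorem}

The case $k=\infty$ of Theorem~\ref{thm:main} shows that the gap hypotheses
in \cite{OSW,OSW2} cannot be replaced by any upper bound on the values.

\begin{corollary}\label{cor:WP}
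For every sequence of positive numbers $\eps_n$ there is a positive null
palette with $a_n\le\eps_n$ for all $n$ which is not a Wiener--Pitt set for
any $G$. The failure is witnessed by a real even Rajchman measure.
\end{corollary}

\begin{proof}
Take $K=\{0\}\cup\bigcup_j\{c_j,2c_j,\ldots,jc_j\}$, where $c_j>0$,
$jc_j<c_{j-1}$ for $j\ge2$, and $jc_j\le\eps_n$ for all $n\le j(j+1)/2$.
Then $a_n\le\eps_n$ and $\ord K=\infty$.
\end{proof}

Finally, \cite[Theorem~1.6]{O} gives, for every null sequence of nonzero
complex numbers, a Rajchman measure with a nonzero singular part whose
nonzero coefficients belong to that sequence. Pure singularity is
impossible in general. Hence the Rajchman and strongly continuous
classifications do not carry over to the complex palettes of
\cite[Section~4.7, question~(4)]{O}.

\begin{proposition}\label{prop:complex}
There is a null sequence of nonzero complex numbers $z_n$ such that no $G$
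carries a nonzero, strongly continuous, purely singular measure with
$\wh\mu(\Gamma)\subset\{0,z_1,z_2,\ldots\}$.
\end{proposition}

\subsection{Plan of the paper and sources of the arguments}

Section~\ref{sec:construction} proves Theorem~\ref{thm:main} and
Theorem~\ref{thm:exact}(c). Section~\ref{sec:exact} proves the rest of
Theorem~\ref{thm:exact}, and Section~\ref{sec:applications} proves
Theorem~\ref{thm:forcing} and Proposition~\ref{prop:complex}.

The outer scheme is that of \cite{O}. Blocks are added away from a
protected set of frequencies, singularity is measured by $\int\sqrt{|f|}$,
blocks are moved from a torus to $G$ by averaging, and exact ranges are
forced along chains of finite subgroups. The idea of a selector, a
zero-one polynomial with an adjustable main term and a remainder that is
small in $L^1$, also comes from \cite{O}. Estimating a power through the
finite range of a block goes back to \cite{OW}. Lemma~\ref{lem:boxes} is an
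instance of Maurey's sampling method \cite{Pisier}.
Section~\ref{sec:applications} adapts the arguments of \cite{OSW,OSW2}.

The blocks are new. Those of \cite{O} imitate multiplication by a bounded
function built from Rudin--Shapiro polynomials. Ours imitate multiplication
by a highly concentrated positive function, built from $k$ families of
subgroups. Subgroups in the same family meet trivially, while subgroups
taken one from each family have a large intersection. When finite subgroups
are not available, we replace their indicators by Fej\'er weights on
lattices, and round these weights to zeros and ones with a selector based
on the lines in a discrete cube.

\section{The construction on compact abelian groups}\label{sec:construction}

\subsection{Notation and elementary estimates}

For a trigonometric polynomial $P$ we write $\spec P=\supp\wh P$. On a
compact group with Haar probability measure $m$ put
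$\HH(f)=\int\sqrt{|f|}\,dm$. Then
\begin{equation}\label{eq:H}
 \HH(f+g)\le\HH(f)+\HH(g),\qquad
 \HH(f\one_Z)\le\sqrt{m(Z)\norm{f\one_Z}_1}.
\end{equation}
For integers $1\le l\le k$, let $q_{k,l}=\prod_{i<l}(1-i/k)$ be the
proportion of $l$-tuples in $\{1,\ldots,k\}^l$ with distinct entries. Since
$q_{k,l}\ge l!/l^l$,
\begin{equation}\label{eq:theta}
 \sqrt{1-q_{k,l}}<\theta_l:=1-\frac{l!}{2l^l}.
\end{equation}

If a function $f$ on a discrete abelian group $\Delta$ is the transform of
a measure on $\wh\Delta$, we write $\norm f_B$ for the norm of that
measure. For finitely supported $f$ this is the $L^1$ norm of the
polynomial with coefficients $f$. We use three standard facts; see
\cite{Rudin}.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item The norm is submultiplicative, and $\norm{\one_\Lambda}_B=1$ for every
subgroup $\Lambda$.
\item If $\psi:\Delta\to\Z$ is a homomorphism and $I\subset\Z$ is a finite
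interval, then $\norm{\one_I\circ\psi}_B\le C\log(2+|I|)$. This is the
$L^1$ bound for the Dirichlet kernel.
\item For a homomorphism $\pi:\Delta\to\Delta'$ and finitely supported $f$,
put $\pi_*f(v')=\sum_{\pi v=v'}f(v)$. If $\pi$ is injective on a subgroup
containing $\supp f$, then $\norm{\pi_*f}_B=\norm f_B$.
\end{enumerate}

\begin{lemma}\label{lem:power}
Let $Q$ be a trigonometric polynomial with
$\wh Q(\Gamma)\subset\{0,z,\ldots,kz\}$, where $|z|\le1$. Then
$\norm{Q^{*(k+1)}}_1\le C_k|z|\max(1,\norm Q_1)^k$.
\end{lemma}

\begin{proof}
Expanding $\prod_{i=0}^k(\wh Q-iz)=0$ gives
$Q^{*(k+1)}=\sum_{l=1}^k c_{k,l}z^{k+1-l}Q^{*l}$, with integers $c_{k,l}$
that depend only on $k$ and $l$.
\end{proof}

\subsection{Rounding a concentrated density on a torus}

The following proposition is the core of the paper.

\begin{proposition}\label{prop:torus}
Let $k\ge1$ be an integer and $\eta>0$. For every sufficiently small $a>0$
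there is a trigonometric polynomial $Y\ge0$ on $\T^{6^k}$, with $\int Y=1$,
which has these properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\HH(Y^{*l})\le\theta_l$ for $1\le l\le k$.
\item For every $b\in[0,1]$ there is an even function
$\Phi:\Z^{6^k}\to\{0,1,\ldots,k\}$ with
\[
 \Phi(0)=0,\qquad \#\supp\Phi\le a^{-r_k},\qquad
 \norm{a\Phi-b(\wh Y-\one_{\{0\}})}_B\le\eta.
\]
\end{enumerate}
\end{proposition}

The proof occupies the rest of this subsection. Constants may depend on
$k$, and all limits are taken as $a\to0$. Put
\[
 d=\lfloor(\log(1/a))^{1/3}\rfloor,\qquad M=2^d-1.
\]
Let $N$ be the least positive integer with $akMN^{2d}\ge1$, and set
$n=N^{2d}$ and $L=n^{10k}$. Then, for small $a$,
\begin{equation}\label{eq:parameters}
 \log N=(\tfrac12+o(1))d^2,\qquad \log(NL)=O(d^3),\qquad 1\le akMn\le2.
\end{equation}
The last inequality holds because $(N/(N-1))^{2d}\to1$. Let
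\[
 W=(\Z^6)^{\otimes(k-1)}=\Z^R,\qquad R=6^{k-1},
\]
with the standard tensor basis; for $k=1$ this is $\Z$. The rank $R$ does
not depend on $a$.

\subsubsection{Fej\'er weights as sums of boxes}

The function $f(w)=\prod_{j=1}^R(1-|w_j|/L)_+$ on $W$ is the transform of
a product of Fej\'er kernels. By a \emph{box} we mean a set
$\{w\in W:|w_j|\le m_j\text{ for all }j\}$ with integers $0\le m_j<L$.

\begin{lemma}\label{lem:boxes}
For every integer $0\le c\le M$ there are boxes $B_1,\ldots,B_c$ with
\[
 \Bigl\|\sum_{i=1}^c\one_{B_i}-cf\Bigr\|_B\le\sqrt M\,(C\log L)^R.
\]
\end{lemma}

\begin{proof}
Choose all the parameters $m_j$ of all the boxes independently and
uniformly in $\{0,\ldots,L-1\}$. Then $\mathbb E\one_{B_i}=f$. At
$z\in\T^R$, the polynomial with coefficients $\one_{B_i}$ has modulus at
most $\Omega(z)=\prod_j\min(2L,\norm{z_j}^{-1})$, where $\norm{z_j}$ is the
distance to $\Z$. By independence, the polynomial with coefficients
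$\sum_i(\one_{B_i}-f)$ has second moment at most $c\,\Omega(z)^2$ at $z$.
Its expected $L^1$ norm is therefore at most
$\sqrt c\int\Omega\le\sqrt M(C\log L)^R$.
\end{proof}

\subsubsection{Punctured lines}

Let $\PP=\{0,\ldots,N-1\}^d$. A \emph{direction} is a nonzero vector
$e\in\{0,1\}^d$; there are $M$ of them. A \emph{line of direction $e$} is a
set $\ell=x+\Z e$ with $x\in\PP$. Each such line contains a point of $\PP$
with a zero coordinate, so there are at most $dN^{d-1}$ lines of a given
direction.

For $x\in\Z^d$ and $w\in W$ write $xw=(x_1w,\ldots,x_dw)\in W^d$. To a
point $x\in\PP$ and a line $\ell=x+\Z e$ we attach the subgroups
\[
 A_x=\{(w,xw):w\in W\},\qquad A_\ell=\{(w,xw+eu):w,u\in W\}
\]
of $W\times W^d$. The second does not depend on the choice of $x\in\ell$.
Put
\[
 g_e=\sum_{\ell\text{ of direction }e}\one_{A_\ell}-\sum_{x\in\PP}\one_{A_x}.
\]
The homomorphism $\psi(w)=\sum_j(2L)^{j-1}w_j$ satisfies
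$0<|\psi(w)|<(2L)^R$ when $0<|w|_\infty<L$. Let $\OO$ be the finite
symmetric set of all $(w,X)\in W\times W^d$ with
\[
 0<|w|_\infty<L,\qquad |X_i|_\infty\le NL,\qquad
 0\le\frac{\psi(X_i)}{\psi(w)}\le N-1\qquad(1\le i\le d).
\]
It contains $(w,xw)$ whenever $x\in\PP$ and $0<|w|_\infty<L$.

\begin{lemma}\label{lem:lines}
The $M$ functions $\one_\OO\,g_e$ are indicators of pairwise disjoint sets.
\end{lemma}

\begin{proof}
Let $(w,X)\in\OO$. Since $w\ne0$ and $W$ is torsion-free, $(w,X)$ lies in
at most one $A_x$. It also lies in at most one $A_\ell$ of direction $e$.
Indeed, if $xw+eu=x'w+eu'$, then $x_i-x_i'$ vanishes when $e_i=0$ and takes
a single value on the indices with $e_i=1$, so $x-x'\in\Z e$. As
$A_x\subset A_{x+\Z e}$, we get $g_e(w,X)\in\{0,1\}$, and $g_e(w,X)=0$
whenever $(w,X)$ belongs to some $A_x$ with $x\in\PP$.

Suppose that $g_e(w,X)=g_{e'}(w,X)=1$ with $e\ne e'$. Then
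$X=xw+eu=x'w+e'u'$ for some $x,x'\in\PP$ and $u,u'\in W$. By symmetry we
may assume that $e_i=1$ and $e_i'=0$ for some $i$. That coordinate gives
$u=(x_i'-x_i)w$, so $X=x''w$ with $x''\in\Z^d$. The last condition defining
$\OO$ shows that $x''\in\PP$. Hence $g_e(w,X)=0$, a contradiction.
\end{proof}

\subsubsection{The selector}

Given $b\in[0,1]$, put $c=\lfloor b/(akn)\rfloor$. Then $c\le M$ by
\eqref{eq:parameters}. Take boxes $B_1,\ldots,B_c$ from
Lemma~\ref{lem:boxes} and distinct directions $e^1,\ldots,e^c$. On
\[
 \Delta=W\times W^d\times W^d=\Z^{1+2d}\otimes W
\]
define
\begin{equation}\label{eq:F}
 F(w,X,X')=\one_\OO(w,X)\one_\OO(w,X')
 \sum_{i=1}^c\one_{B_i}(w)\,g_{e^i}(w,X)\,g_{e^i}(w,X').
\end{equation}
By Lemma~\ref{lem:lines}, $F$ takes only the values $0$ and $1$. It is even
and finitely supported, and $F(0)=0$.

For each of the $n$ pairs $t=(x,x')\in\PP^2$ put $p_t=(1,x,x')$ and
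$j_t(w)=p_t\otimes w$. Let $\mathcal V$ be the family of subgroups
\[
 \langle p_t,(0,e,0),(0,0,e)\rangle\le\Z^{1+2d},
\]
where $t\in\PP^2$ and $e$ is a direction. It has at most $Mn$ members and
does not depend on $b$.

Multiply out the two factors $g_{e^i}$ in \eqref{eq:F}. The terms involving
two points have positive sign, and the same pairs of points occur for every
$i$. Collecting them gives
\begin{equation}\label{eq:expansion}
 F=\sum_{t\in\PP^2}(j_t)_*\Bigl(\sum_{i=1}^c\one_{B_i}-c\one_{\{0\}}\Bigr)
 +\sum_\alpha h_\alpha,
\end{equation}
where the $h_\alpha$ are the terms involving at least one line. For small
$a$ their number is at most
\begin{equation}\label{eq:count}
 M\bigl(2dN^{2d-1}+d^2N^{2d-2}\bigr)\le3dMn/N.
\end{equation}
Each $h_\alpha$ equals
$\pm\one_\OO(w,X)\one_\OO(w,X')\one_{B_i}(w)$ times the indicator of a
subgroup of $V\otimes W$, for some $V\in\mathcal V$.

To estimate its norm, split $\OO$ into two opposite halves according to the
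sign of $\psi(w)$. With $J=N(2L)^R$, the positive half is defined by bounds
on the $(d+1)R$ coordinates together with the conditions
\[
 \psi(w)\in[1,J],\qquad \psi(X_i)\in[0,J],\qquad
 (N-1)\psi(w)-\psi(X_i)\in[0,J].
\]
These are $O(d)$ conditions of the type in (B2), and a box adds $R$ more.
By (B1) and \eqref{eq:parameters},
\begin{equation}\label{eq:remainder}
 \norm{h_\alpha}_B\le(C\log(NL))^{Cd}\le\exp(O(d\log d)).
\end{equation}

\subsubsection{Projection to bounded rank}

There is a homomorphism $\phi:\Z^{1+2d}\to\Z^6$, with matrix entries in
$\{0,\ldots,6(Mn)^2\}$, which is injective on $V+V'$ for all
$V,V'\in\mathcal V$. To see this, take a basis of $V+V'$; it has $\rho\le6$
elements. The determinant formed from the first $\rho$ coordinates of their
images is a nonzero polynomial of degree at most $6$ in the entries of
$\phi$. The product over all pairs is a nonzero polynomial of degree at most
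$6(Mn)^2$, so it cannot vanish on the whole stated grid. Fix such a $\phi$,
independently of $b$. For small $a$ the vectors $u_t=\phi(p_t)$ satisfy
\begin{equation}\label{eq:height}
 0<|u_t|_1\le36(Mn)^2(1+2dN)\le n^3.
\end{equation}

For $1\le s\le k$ let
$\iota_s:\Z^6\otimes W\to(\Z^6)^{\otimes k}=\Z^{6^k}$ be the isomorphism
that moves the first tensor factor to the $s$th place. Define
\[
 \pi_s=\iota_s\circ(\phi\otimes\mathrm{id}_W),\qquad
 F_s=(\pi_s)_*F,\qquad f_{s,t}=(\pi_sj_t)_*f.
\]
As $W$ is free, $\pi_s$ is injective on each $(V+V')\otimes W$, and hence
on the union of the groups $V\otimes W$. This union contains $0$ and
$\supp F$. Thus $F_s$ is an even indicator function with $F_s(0)=0$.
Likewise $\pi_sj_t$ is injective, so $f_{s,t}$ is the transform of a
nonnegative polynomial $\kappa_{s,t}$ of integral one. We set
\[
 \Phi=\sum_{s=1}^kF_s,\qquad
 Y=\frac1{kn}\sum_{s=1}^k\sum_{t\in\PP^2}\kappa_{s,t}.
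\]
The polynomial $Y$ does not depend on $b$.

\begin{proof}[Proof of Proposition~\ref{prop:torus}\textup{(ii)}]
The function $\Phi$ is even, takes values in $\{0,\ldots,k\}$, and vanishes
at $0$. Apply $(\pi_s)_*$ to \eqref{eq:expansion} and use (B3) on each term
separately. Lemma~\ref{lem:boxes}, \eqref{eq:count} and
\eqref{eq:remainder} give
\[
 \Bigl\|F_s-c\sum_t(f_{s,t}-\one_{\{0\}})\Bigr\|_B\le Mn\,\epsilon,
 \qquad
 \epsilon=\frac{(C\log L)^R}{\sqrt M}+\frac{\exp(O(d\log d))}{N}.
\]
By \eqref{eq:parameters} the first summand of $\epsilon$ is
$d^{O(1)}2^{-d/2}$, and the second is at most
$\exp(-(\frac12+o(1))d^2)$. Hence $\epsilon\to0$, uniformly in $b$. Sum
over $s$ and multiply by $a$. Since $akMn\le2$,
$|b-ackn|\le akn\le2/M$ and $\norm{\wh Y-\one_{\{0\}}}_B\le2$, we obtain
\[
 \norm{a\Phi-b(\wh Y-\one_{\{0\}})}_B\le2\epsilon+4/M\longrightarrow0.
\]
If $V\in\mathcal V$ has direction $e$ and $e_i=1$, an element of
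$V\otimes W$ is determined by $w$, $X_i$ and $X_i'$. Therefore
$\#\supp\Phi\le kMn(3NL)^{3R}$. Here $n\le2/a$, while $M$ and $N$ are
$a^{-o(1)}$. The bound is thus at most $a^{-30kR-2}=a^{-r_k}$ for small $a$.
\end{proof}

\subsubsection{Concentration of the powers}

\begin{proof}[Proof of Proposition~\ref{prop:torus}\textup{(i)}]
For $\mathbf t=(t_1,\ldots,t_k)\in(\PP^2)^k$ put
$v_{\mathbf t}=u_{t_1}\otimes\cdots\otimes u_{t_k}\ne0$. For each $s$ we
have $v_{\mathbf t}=\pi_sj_{t_s}(w)$ with $w=\bigotimes_{i\ne s}u_{t_i}$,
and $|w|_1\le n^{3k}$ by \eqref{eq:height}. Consequently
\begin{equation}\label{eq:near-one}
 f_{s,t_s}(v_{\mathbf t})=f(w)\ge1-|w|_1/L\ge1-n^{-7k}.
\end{equation}
Let $Z$ be the set of $z\in\T^{6^k}$ such that
$\norm{v_{\mathbf t}\cdot z}\le n^{-2k}$ for some $\mathbf t$. Its measure
is at most $2n^{-k}$.

The power $Y^{*l}$ is an average of convolutions $\kappa$ of $l$ kernels
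$\kappa_{s,t}$. Suppose that the $l$ indices $s$ in $\kappa$ are distinct.
Then there is a single $\mathbf t$ for which every factor has the form
$\kappa_{s,t_s}$, and \eqref{eq:near-one} gives
\[
 \int\bigl(1-\cos2\pi v_{\mathbf t}\cdot z\bigr)\kappa(z)\,dz
 =1-\wh\kappa(v_{\mathbf t})\le kn^{-7k}.
\]
Outside $Z$ we have $1-\cos2\pi v_{\mathbf t}\cdot z\ge8n^{-4k}$, so
$\kappa$ has mass at most $kn^{-3k}$ there. The remaining convolutions have
total weight $1-q_{k,l}$. By \eqref{eq:H},
\[
 \HH(Y^{*l})\le\sqrt{2n^{-k}}+\sqrt{kn^{-3k}}+\sqrt{1-q_{k,l}}.
\]
By \eqref{eq:theta}, this is at most $\theta_l$ for small $a$.
\end{proof}

\subsection{Blocks for duals of unbounded exponent}

We say that $\Gamma$ has unbounded exponent if no positive integer
annihilates it. This includes every $\Gamma$ with an element of infinite
order.

\begin{proposition}\label{prop:block}
Suppose that $\Gamma$ has unbounded exponent. Let $P$ be a real even
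trigonometric polynomial with nonnegative coefficients, let
$E\supset\spec P$ be finite, let $k\ge1$ be an integer, and let $\eta>0$.
For every sufficiently small $a>0$ there is a real even trigonometric
polynomial $Q$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\wh Q(\Gamma)\subset\{0,a,\ldots,ka\}$ and $\wh Q=0$ on $E$;
\item $\norm{P+Q}_1\le\norm P_1+\eta$;
\item $\HH((P+Q)^{*l})\le\theta_l\HH(P^{*l})+\eta$ for $1\le l\le k$;
\item $\#\spec Q\le Ca^{-r_k}$, with $C$ independent of $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $D=6^k$, and fix $A>0$ bounding the coefficients of $P$. Apply
Proposition~\ref{prop:torus} with $a/A$ in place of $a$. For
$\lambda\in\spec P$ let $\Phi_\lambda$ correspond to $b=\wh P(\lambda)/A$,
with $\Phi_{-\lambda}=\Phi_\lambda$. On $G\times\T^D$ define
\[
 \Pi(y,z)=P(y)+a\sum_{\lambda\in\spec P}\sum_{v\in\Z^D}
 \Phi_\lambda(v)\lambda(y)e^{2\pi iv\cdot z}.
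\]
For any fixed $\delta\in(0,1)$ and all small $a$, summing the errors over
$\lambda$ gives $\norm{\Pi-P\otimes Y}_1\le\delta$. It follows that
\[
 \norm{\Pi^{*l}-P^{*l}\otimes Y^{*l}}_1\le l(\norm P_1+1)^{l-1}\delta.
\]
We have $\norm{P\otimes Y}_1=\norm P_1$, and $\HH$ is multiplicative on
tensor products. Hence, for a suitable $\delta$,
\begin{equation}\label{eq:product}
 \norm\Pi_1\le\norm P_1+\eta/2,\qquad
 \HH(\Pi^{*l})\le\theta_l\HH(P^{*l})+\eta/2\quad(l\le k).
\end{equation}

Approximate the continuous functions $|\Pi|$ and $\sqrt{|\Pi^{*l}|}$,
$l\le k$, uniformly within $\eta/4$ by trigonometric polynomials. Let
$\Sigma\subset\Gamma\times\Z^D$ be a finite set containing their spectra,
$\spec\Pi$, $E\times\{0\}$ and $0$. We claim that there is a homomorphism
$\tau:\Z^D\to\Gamma$ for which $(\lambda,v)\mapsto\lambda+\tau(v)$ is
injective on $\Sigma$.

We need $\tau(v)\ne-\lambda$ for the finitely many
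$(\lambda,v)\in\Sigma-\Sigma$ with $v\ne0$. Let $E'$ be the set of these
$-\lambda$. Choose a homomorphism $h:\Z^D\to\Z$ which is nonzero on all
these $v$, and let $J$ bound the numbers $|h(v)|$. It suffices to put
$\tau(v)=h(v)\gamma$, where $j\gamma\notin E'$ for $0<|j|\le J$. If
$\Gamma$ has an element of infinite order, a large multiple of it serves as
$\gamma$. Otherwise $\langle E'\rangle$ is finite, and any element of order
greater than $J|\langle E'\rangle|$ will do. This proves the claim.

Define $z:G\to\T^D$ by $e^{2\pi iv\cdot z(y)}=\tau(v)(y)$. For a polynomial
with spectrum in $\Sigma$, the substitution $z=z(y)$ moves the coefficients
to distinct frequencies and preserves the integral. Put
$Q(y)=\Pi(y,z(y))-P(y)$. Then $Q$ is real and even, (i) and (iv) hold, and
$(P+Q)^{*l}(y)=\Pi^{*l}(y,z(y))$. The substitution changes the integrals of
$|\Pi|$ and $\sqrt{|\Pi^{*l}|}$ by at most $\eta/2$, so \eqref{eq:product}
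gives (ii) and (iii).
\end{proof}

\subsection{Positive blocks from finite subgroups}\label{sec:positive}

For a finite subgroup $H\le\Gamma$ put
$D_H=\sum_{\gamma\in H}\gamma=|H|\one_{H^\perp}$. This is an even
probability density, and $D_H*D_{H'}=D_{H\cap H'}$.

Assume in this subsection that $\Gamma$ has infinitely many elements of
prime order. They generate a direct sum of vector spaces over prime fields,
so $\Gamma$ contains a subgroup $S=\bigoplus_{i\ge1}C_i$ with every $C_i$
of prime order. If infinitely many elements have the same prime order $p$,
we take all $C_i$ of order $p$. Write $S_m=\bigoplus_{i\le m}C_i$ and
$S^m=\bigoplus_{i>m}C_i$. Let $\DD$ be the set of nonempty finite sums
$\sum_ic_iD_{H_i}$ with $c_i>0$ and finite subgroups $H_i\le S$.

\begin{lemma}\label{lem:configuration}
Let $k,n,m\ge1$ be integers and $0<\tau<1$. There are finite subgroups
$\Lambda_{s,t}\le S^m$, for $1\le s\le k$ and $1\le t\le n$, such that
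$\Lambda_{s,t}\cap\Lambda_{s,t'}=\{0\}$ for $t\ne t'$, while every group
$\Lambda_{\mathbf t}=\bigcap_s\Lambda_{s,t_s}$ has at least $n^k/\tau$
elements. If all $C_i$ have order $p$, we may also require
$|\Lambda_{s,t}|\le(pn^k/\tau)^{2^{k-1}}$.
\end{lemma}

\begin{proof}
Choose finite subgroups $L_{\mathbf t}\le S^m$, for
$\mathbf t\in\{1,\ldots,n\}^k$, which have order at least $n^k/\tau$ and
use disjoint sets of coordinates. Let $\Lambda_{s,t}$ be the sum of those
$L_{\mathbf t}$ with $t_s=t$.

For the last assertion, take instead a power $q$ of $p$ with
$n^k/\tau\le q\le pn^k/\tau$, and embed the additive group of
$(\mathbb F_q^2)^{\otimes k}$ in $S^m$. Fix $n$ distinct one-dimensional
subspaces of $\mathbb F_q^2$. Obtain $\Lambda_{s,t}$ by restricting the
$s$th tensor factor to the $t$th subspace. Then
$|\Lambda_{s,t}|=q^{2^{k-1}}$ and $|\Lambda_{\mathbf t}|=q$.
\end{proof}

\begin{proposition}\label{prop:positive-block}
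Let $P\in\DD$, let $E\subset\Gamma$ be finite, let $k\ge1$ be an integer,
and let $\eta>0$. For every sufficiently small $a>0$ there is $Q$ with
$P+Q\in\DD$ and $\norm{P+Q}_1=\norm P_1$ which satisfies \textup{(i)} and
\textup{(iii)} of Proposition~\ref{prop:block}. If all $C_i$ have order $p$,
it also satisfies \textup{(iv)} with $1+k2^{k-1}$ in place of $r_k$.
\end{proposition}

\begin{proof}
Write $P=\sum_ic_iD_{H_i}$. Form a list $H_1',\ldots,H_n'$ in which $H_i$
is repeated $\lfloor c_i/(ka)\rfloor$ times, and put
$P'=ka\sum_tD_{H_t'}$. Then $n=O(1/a)$, $P-P'\in\DD\cup\{0\}$ and
$\norm{P-P'}_1=O(a)$. Choose $m$ so that $S_m$ contains $E\cap S$ and all
$H_i$. Take subgroups from Lemma~\ref{lem:configuration}, with $\tau$ to be
fixed below, and define
\[
 Q=a\sum_{s,t}\bigl(D_{H_t'+\Lambda_{s,t}}-D_{H_t'}\bigr).
\]
Then $\int Q=0$ and
\begin{equation}\label{eq:positive}
 P+Q=(P-P')+a\sum_{s,t}D_{H_t'+\Lambda_{s,t}}\in\DD.
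\end{equation}
The transform $\wh Q$ vanishes on $S_m$ and outside $S$. For
$\lambda\in S_m$ and $0\ne\xi\in S^m$, the number $\wh Q(\lambda+\xi)/a$
counts the pairs $(s,t)$ with $\lambda\in H_t'$ and $\xi\in\Lambda_{s,t}$.
There is at most one such $t$ for each $s$. This proves (i).

Expand the $l$th convolution power of \eqref{eq:positive}; all terms are
nonnegative. Let $T$ be the sum of the terms whose $l$ factors all come
from the double sum and have distinct indices $s$. Put
$T'=(P+Q)^{*l}-T\ge0$. Each term of $T$ is a multiple of $D_H$ for a group
$H$ containing some $\Lambda_{\mathbf t}$. So $T$ vanishes outside
$\bigcup_{\mathbf t}\Lambda_{\mathbf t}^\perp$, a set of measure at most
$\tau$, and $\HH(T)\le(\tau\norm P_1^l)^{1/2}$.

Since $D_{H_t'+\Lambda_{s,t}}*D_{S_m}=D_{H_t'}$, we have
\[
 T'*D_{S_m}=P^{*l}-q_{k,l}(P')^{*l}.
\]
This differs from $(1-q_{k,l})P^{*l}$ by $O(a)$ in $L^1$. Concavity of the
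square root gives $\HH(T')\le\HH(T'*D_{S_m})$. Therefore
\[
 \HH((P+Q)^{*l})\le\sqrt{1-q_{k,l}}\,\HH(P^{*l})+O(\sqrt a)
 +(\tau\norm P_1^l)^{1/2}.
\]
Fixing a small $\tau$ independent of $a$ proves (iii). Finally,
$\#\spec Q\le kn|S_m|\max|\Lambda_{s,t}|$, which gives the last assertion.
\end{proof}

\subsection{The iteration}\label{sec:iteration}

We certify singularity by test polynomials, whose frequencies are then
protected from later changes.

\begin{lemma}\label{lem:test}
Let $g$ be a trigonometric polynomial and $\delta>\HH(g)$. There is a
trigonometric polynomial $\varphi$ with
\[
 \norm\varphi_\infty\le1,\qquad \norm\varphi_1\le2\sqrt\delta,\qquad
 \Bigl|\int\overline\varphi g\,dm_G\Bigr|\ge\norm g_1-2\delta.
\]
\end{lemma}

\begin{proof}
The continuous function $\varphi_0=g/(|g|+\delta)$ satisfies
$\norm{\varphi_0}_\infty<1$, $|\varphi_0|\le\sqrt{|g|/\delta}$ and
$\overline{\varphi_0}g\ge|g|-\delta$. Approximate it uniformly.
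\end{proof}

Let $K$, $k$ and $\eps$ be as in Theorem~\ref{thm:main}. If $\Gamma$ has
infinitely many elements of some prime order $p$, we use
Proposition~\ref{prop:positive-block} and put $\rho=1+k2^{k-1}$. An
infinite group of bounded exponent is always in this case
\cite[Lemma~2.2]{O}. Otherwise we use Proposition~\ref{prop:block} and put
$\rho=r_k$. The exponent $\rho$ matters only when $k<\infty$, and then
$\rho\le r_k$.

Put $k_j=\min(k,j)$, $\eta_j=2^{-j-1}\eps$, $P_0=a_1$ and $E_0=\{0\}$.
Suppose that $P_{j-1}$ and a finite set $E_{j-1}\supset\spec P_{j-1}$ have
been defined. Apply the block proposition to $P_{j-1}$, $E_{j-1}$, $k_j$
and $\eta_j$, and let $C_j'$ be the constant in (iv). The proposition holds
for \emph{all} small $a$, and $k_j\le\ord K$. We may therefore take $a=c_j$
with
\begin{equation}\label{eq:cj}
 \{c_j,\ldots,k_jc_j\}\subset K,\qquad k_jc_j\le2^{-j},\qquad
 C_j'c_j^{1/j}\le2^{-j}.
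\end{equation}
Let $Q_j$ be the resulting block, and put $P_j=P_{j-1}+Q_j$. For each
$l\le k_j$ let $\varphi_{j,l}$ be given by Lemma~\ref{lem:test} with
$g=P_j^{*l}$ and $\delta_{j,l}=\HH(P_j^{*l})+1/j$. Let $E_j$ be a finite set
containing $E_{j-1}$, $\spec P_j$ and the spectra of these $\varphi_{j,l}$.

The polynomials $P_j$ are real and even, have coefficients in $K$, and
satisfy $\norm{P_j}_1\le a_1+\eps$. For a fixed integer $l\le k$,
\begin{equation}\label{eq:recursion}
 \HH(P_j^{*l})\le\theta_l\HH(P_{j-1}^{*l})+o(1)\qquad(j\to\infty).
\end{equation}
As $\theta_l<1$, it follows that $\HH(P_j^{*l})\to0$, and so
$\delta_{j,l}\to0$.

Each Fourier coefficient changes at most once. Together with the norm bound
and the density of trigonometric polynomials in $C(G)$, this shows that
$P_j$ converges weak-star to a measure $\mu$. For the same reason $P_j^{*l}$
converges weak-star to $\mu^{*l}$. The measure $\mu$ is real and even, with
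$\wh\mu(0)=a_1$, $\wh\mu(\Gamma)\subset K$ and $\norm\mu\le a_1+\eps$. It is
Rajchman by \eqref{eq:cj}. When Proposition~\ref{prop:positive-block} is
used, every $P_j$ belongs to $\DD$, and so $\mu\ge0$.

\subsection{Singularity, summability, and the spectrum}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:exact}\textup{(c)}]
Fix an integer $l\le k$, and write $\mu^{*l}=h\,m_G+\sigma$ with
$\sigma\perp m_G$. Since $\wh\mu=\wh{P_j}$ on $E_j$, for $j\ge l$ we have
\[
 \norm{P_j^{*l}}_1-2\delta_{j,l}
 \le\Bigl|\int\overline{\varphi_{j,l}}\,P_j^{*l}\,dm_G\Bigr|
 =\Bigl|\int\overline{\varphi_{j,l}}\,d\mu^{*l}\Bigr|
 \le\int|\varphi_{j,l}h|\,dm_G+\norm\sigma.
\]
The functions $\varphi_{j,l}$ are bounded by one and tend to zero in $L^1$,
so the last integral tends to zero. Weak-star lower semicontinuity of the
norm now gives
\[
 \norm h_1+\norm\sigma=\norm{\mu^{*l}}
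 \le\liminf_j\norm{P_j^{*l}}_1\le\norm\sigma.
\]
Thus $h=0$, and $\mu^{*l}\perp m_G$.

Suppose that $k<\infty$. Since $\norm{Q_j}_1\le2(a_1+\eps)$,
Lemma~\ref{lem:power} gives $\norm{Q_j^{*(k+1)}}_1=O(2^{-j})$. The series
$a_1^{k+1}+\sum_jQ_j^{*(k+1)}$ therefore converges in $L^1(G)$. Its terms
have disjoint spectra, so its sum is $\mu^{*(k+1)}$. A nonzero
multiplicative functional on $M(G)$ either is evaluation of the transform at
a point of $\Gamma$ or vanishes on $L^1(G)$. In the second case it
annihilates $\mu^{*(k+1)}$, and hence $\mu$. As $0$ lies in the closure of
$\wh\mu(\Gamma)$, the spectrum is natural. For $r>\rho$ and all large $j$,
property (iv) and \eqref{eq:cj} yield
\[
 \sum_\gamma|\wh{Q_j}(\gamma)|^r\le k^rC_j'c_j^{r-\rho}\le k^r2^{-j},
\]
so $\wh\mu\in\ell^r(\Gamma)$.

Suppose that $k=\infty$. We argue as in Zafran's theory \cite{Zafran}. All
powers of $\mu$ are singular, so the norm of $\mu^{*l}$ in $M(G)/L^1(G)$ is
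$\norm{\mu^{*l}}\ge a_1^l$. By the spectral radius formula there is a
multiplicative functional $\chi$ which vanishes on $L^1(G)$ and satisfies
$|\chi(\mu)|\ge a_1$. If the spectrum of $\mu$ were natural, it would lie in
$K$, and $\chi(\mu)=a_1$ would be an isolated point of it. The associated
spectral idempotent $\nu$ would satisfy $\chi(\nu)=1$. But $\wh\nu$ is the
indicator of the finite set $\{\wh\mu=a_1\}$, so $\nu\in L^1(G)$ and
$\chi(\nu)=0$. This is a contradiction.
\end{proof}

\section{Exact palettes and positive measures}\label{sec:exact}

\subsection{Inserting the missing values}

We use the forcing polynomials of \cite[Lemma~3.2]{O}. Given finite
subgroups $H_0\subsetneq H_1\subsetneq\cdots\subsetneq H_m$ of $\Gamma$ and
an index $p$, put
\begin{equation}\label{eq:T}
 T=\sum_{i=1}^ma_{p+i-1}(D_{H_i}-D_{H_{i-1}}).
\end{equation}
Its spectrum is $H_m\setminus H_0$, and its nonzero coefficients take
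exactly the values $a_p,\ldots,a_{p+m-1}$. Summation by parts shows that
$T+a_pD_{H_0}$ is a combination of $D_{H_1},\ldots,D_{H_m}$ with positive
weights of sum $a_p$. In particular $\norm T_1\le2a_p$.

Choose indices $2=p_1<p_2<\cdots$ such that
\begin{equation}\label{eq:pj}
 \sum_{j\ge2}a_{p_j}<\min(\eps/4,\ a_1-a_2).
\end{equation}
We modify the iteration of Section~\ref{sec:iteration}. At stage $j$ we
first form $\wt P_j=P_{j-1}+T_j$. Here $T_j$ has the form \eqref{eq:T},
carries the values $a_{p_j},\ldots,a_{p_{j+1}-1}$, and has spectrum disjoint
from $E_{j-1}$. We then put $P_j=\wt P_j+Q_j$, where the block $Q_j$ avoids
$E_{j-1}\cup\spec\wt P_j$. The last condition in \eqref{eq:cj} is dropped.
We also include in $E_1$ one character outside $\spec P_1$, so that the
value $0$ is attained.

Suppose that $\norm{\wt P_j}_1$ and $\norm{P_j}_1$ remain at most $a_1+\eps$
and that \eqref{eq:recursion} remains true. Then the limit $\mu$ has range
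exactly $K$, and it is Rajchman because $a_{p_j}\to0$. The arguments of
Section~\ref{sec:completion}, other than the $\ell^r$ estimate, apply to it.
The only change is that the series for $\mu^{*(k+1)}$ acquires the terms
$T_j^{*(k+1)}$, whose norms are summable. It remains to choose the chains
and verify these two conditions.

\subsection{Duals with infinite torsion}

\begin{proof}[Proof of Theorem~\ref{thm:exact}\textup{(b)}]
Use the notation of Section~\ref{sec:positive}. At stage $j$ take
$H_0=\{0\}$ and a chain inside $S^m$, where $E_{j-1}\cap S\subset S_m$. Then
$T_j+a_{p_j}\in\DD$. We hold back the constant
$\beta_j=\sum_{i>j}a_{p_i}$ to pay for the later forcing steps, and maintain
the condition
\[
 P_j-\beta_j\in\DD.
\]
It holds for $j=0$, since $\beta_0<a_1$ by \eqref{eq:pj}. If it holds for
$j-1$, then
\[
 \wt P_j-\beta_j=(P_{j-1}-\beta_{j-1})+(T_j+a_{p_j})\in\DD.
\]
We obtain $Q_j$ by applying Proposition~\ref{prop:positive-block} to this
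polynomial, which preserves the condition. Thus $\wt P_j$ and $P_j$ are
nonnegative and have integral $a_1$.

Subtracting $\beta_j$ from either polynomial changes its $l$th convolution
power by the constant $a_1^l-(a_1-\beta_j)^l$, which tends to zero. Also
$\wt P_j^{*l}=P_{j-1}^{*l}+T_j^{*l}$ and $\norm{T_j}_1\to0$. Property (iii)
of the block and \eqref{eq:H} therefore give \eqref{eq:recursion}. The limit
is positive and has norm $a_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}\textup{(a)}]
If $\Gamma$ has bounded exponent, the construction just given applies.
Otherwise obtain $Q_j$ by applying Proposition~\ref{prop:block} to
$\wt P_j$. For $T_j$, start the chain at the finite group
$H_0=\langle E_{j-1}\cap\Tor\Gamma\rangle$. It can be continued as far as
needed because $\Tor\Gamma$ is infinite. At the first stage $H_0=\{0\}$, so
$\wt P_1=(a_1-a_2)+(T_1+a_2)$ is nonnegative and has norm $a_1$. All later
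norms are at most
\[
 a_1+2\sum_{j\ge2}a_{p_j}+\sum_j\eta_j\le a_1+\eps.
\]
As before, $\wt P_j^{*l}=P_{j-1}^{*l}+T_j^{*l}$ and $\norm{T_j}_1\to0$ give
\eqref{eq:recursion}.
\end{proof}

\section{Applications to problems on value sets}\label{sec:applications}

\subsection{Separating the levels of a measure}

We quote two results. For every $M\ge1$ there are $\delta(M)\in(0,1/2)$ and
$N(M)<\infty$, independent of $G$, such that the following statements hold
for all $\sigma\in M(G)$ with $\norm\sigma\le M$.
\begin{enumerate}
\item[(G)] If $\sigma$ is strongly continuous and $|\wh\sigma|$ takes no
value in $(\delta(M),1)$, then the set $\{|\wh\sigma|\ge1\}$ is finite. If
$G$ is connected, it has at most $N(M)$ elements. See
\cite[Theorem~1.4.1]{GM}, restated as \cite[Theorem~4]{OSW}.
\item[(R)] If $\wh\sigma$ is real and is uniformly within $\delta(M)$ of a
finitely supported integer-valued function $F$, then $\norm F_B\le3M$. This
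follows from \cite[Theorem~6]{OSW} with both error parameters equal to one.
\end{enumerate}
Let $\wt\sigma$ be the conjugate of the reflection of $\sigma$; its
transform is $\overline{\wh\sigma}$. Suppose that $\sigma$ is strongly
continuous, that $\norm\sigma\le M$, and that every value of $\wh\sigma$ is
a positive integer or has modulus at most $\delta(M)$. Apply (G) to $\sigma$
and then (R) to $(\sigma+\wt\sigma)/2$. We find that
\begin{equation}\label{eq:rounding}
 F=\wh\sigma\,\one_{\{|\wh\sigma|\ge1\}}
 \text{ is finitely supported and }\norm F_B\le3M.
\end{equation}
Strongly continuous measures form an ideal of $M(G)$, by Fubini's theorem,
and this ideal contains $L^1(G)$.

\begin{lemma}\label{lem:peel}
Let $V\subset\C\setminus\{0\}$ be finite and $M\ge1$. There are
$\rho(V,M)>0$ and $B(V,M)\ge1$, independent of $G$, with the following
property. Let $\mu$ be strongly continuous, with $\norm\mu\le M$, and
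suppose that all values of $\wh\mu$ outside $V$ have modulus at most
$\rho(V,M)$. Then $\wh\mu\,\one_{\{\wh\mu\in V\}}$ is the transform of a
trigonometric polynomial $\mu_V$, and $\norm{\mu-\mu_V}\le B(V,M)$.
\end{lemma}

\begin{proof}
Choose a polynomial $p$ with $p(0)=0$ and $p=1$ on $V$. The measure $p(\mu)$
is strongly continuous, and its norm is at most some $M'=M'(V,M)\ge1$.
Choose $\rho$ so that $|p(z)|\le\delta(M')$ for $|z|\le\rho$. By
\eqref{eq:rounding}, the set $\{\wh\mu\in V\}$ is finite and its indicator
has norm at most $3M'$. We may take $B=M+3MM'$.
\end{proof}

Fix an integer $k\ge1$. For nonzero complex numbers $z_1,z_2,\ldots$ with
$|z_1|\le1$, put
\[
 V_n=\{iz_m:1\le i\le k,\ m\le n\},\qquad B_n=B(V_n,n),\qquad B_0=1,
\]
where $i$ runs through integers. Call the sequence \emph{$k$-sparse} if, for
all $n\ge1$,
\begin{equation}\label{eq:sparse}
 2(k+1)|z_{n+1}|\le\min\Bigl\{\rho(V_n,n),\
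 |z_n|\,\delta\Bigl(\frac{B_{n-1}}{|z_n|}\Bigr),\
 |z_n|\,\delta\Bigl(\frac{2n}{|z_n|}\Bigr),\ \frac{2^{-n}}{B_n^k}\Bigr\}.
\end{equation}
The right-hand side is positive and depends only on $k$ and
$z_1,\ldots,z_n$.

\begin{lemma}\label{lem:levels}
Let $(z_n)$ be $k$-sparse, and let $\mu$ be strongly continuous with range
in $\{0\}\cup\bigcup_nV_n$. For every $n\ge\max(1,\norm\mu)$ the polynomial
$\mu_{V_n}$ is defined, and $Q_{n+1}=\mu_{V_{n+1}}-\mu_{V_n}$ satisfies
$\norm{Q_{n+1}}_1\le3B_n$.
\end{lemma}

\begin{proof}
The values outside $V_n$ have modulus at most $k|z_{n+1}|\le\rho(V_n,n)$, so
Lemma~\ref{lem:peel} applies. The strongly continuous measure
$\sigma=(\mu-\mu_{V_n})/z_{n+1}$ has norm at most $B_n/|z_{n+1}|$. Each
value of $\wh\sigma$ lies in $\{1,\ldots,k\}$ or has modulus at most
$k|z_{n+2}/z_{n+1}|\le\delta(B_n/|z_{n+1}|)$. Now apply
\eqref{eq:rounding}, in which $F=\wh Q_{n+1}/z_{n+1}$.
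\end{proof}

\subsection{The higher-convolution problem}

\begin{proof}[Proof of Theorem~\ref{thm:forcing}]
The smallness condition is that $(b_n)$ be $k$-sparse. Let $\mu$ be as in
(a), and fix $n_0\ge\max(1,\norm\mu)$. Lemmas~\ref{lem:power}
and~\ref{lem:levels} give, for $n\ge n_0$,
\[
 \norm{Q_{n+1}^{*(k+1)}}_1\le C_kb_{n+1}(3B_n)^k\le3^kC_k2^{-n}.
\]
The series $\mu_{V_{n_0}}^{*(k+1)}+\sum_{n\ge n_0}Q_{n+1}^{*(k+1)}$ thus
converges in $L^1(G)$, and its transform is $\wh\mu^{\,k+1}$. This proves
(a). Since $\ord K_k\ge k$, part (b) follows from Theorem~\ref{thm:main}.

For (c), put $N_n=\max(1,N(2n/b_n))$. Let $U_n$ be the union of the open
discs of radius $\min(b_n/2,2^{-n}/N_n)$ centred at $b_n,\ldots,kb_n$, and
let $U=\bigcup_nU_n$. Suppose that $G$ is connected and that $\mu$ is
strongly continuous with range in $U\cup\{0\}$. For
$n\ge\max(1,\norm\mu)$ apply (G) to $2\mu/b_n$; its hypothesis holds by the
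third term in \eqref{eq:sparse}. We find that at most $N_n$ coefficients of
$\mu$ lie in $U_1\cup\cdots\cup U_n$. Moving every nonzero coefficient to
the centre of its disc is therefore an $\ell^1$ perturbation. So $\mu$
differs by an element of $L^1(G)$ from a strongly continuous measure with
range in $K_k$. Since $L^1(G)$ is an ideal, (a) gives
$\mu^{*(k+1)}\in L^1(G)$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{OW}, the sentence following the definition of
the classes $U(C,k)$ assigns the exponent $k$ to a cluster of $k$ nonzero
values. Theorem~12 of that paper, on which the sentence rests, gives the
exponent $k+1$. Theorem~\ref{thm:main} shows that $k+1$ cannot be lowered.
\end{remark}

\subsection{A complex palette without purely singular measures}

\begin{proof}[Proof of Proposition~\ref{prop:complex}]
Choose recursively a $1$-sparse sequence of nonreal numbers $z_n$ whose
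arguments are so small that
$|1-\overline{z_{n+1}}/z_{n+1}|\,B_n\le2^{-n}$. Let $\mu$ be strongly
continuous and purely singular, with range in $\{0,z_1,z_2,\ldots\}$. For
$n_0\ge\max(1,\norm\mu)$, comparison of transforms gives
\[
 \mu-\wt\mu=\mu_{V_{n_0}}-\wt{\mu_{V_{n_0}}}
 +\sum_{n\ge n_0}\Bigl(1-\frac{\overline{z_{n+1}}}{z_{n+1}}\Bigr)Q_{n+1},
\]
where the series converges in $L^1(G)$ by Lemma~\ref{lem:levels}. The
left-hand side is singular, so both sides vanish. Thus $\wh\mu$ is real. As
no $z_n$ is real, $\mu=0$.
\end{proof}

\subsection{Remaining questions}

\begin{enumerate}[label=\textup{(\arabic*)}]
\item Can the measure in Theorem~\ref{thm:main} be positive on $\T$ or on
the $p$-adic integers? We do not know this even for $k=1$. The error in
Proposition~\ref{prop:torus} is small in $L^1$, but we have no pointwise
control of it.
\item What is the least admissible exponent in place of $r_k$? It is at
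least $2k$, since $\wh\mu\in\ell^{2k}$ would put $\mu^{*k}$ in $L^2(G)$.
\item How many singular powers are permitted by widely separated dilates of
a finite set which is not a progression $\{c,\ldots,kc\}$?
\end{enumerate}

\end{document}
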